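# Translating Alternating Weak Büchi Automata to Unambiguous Büchi Automata Costs Θ(n·3ⁿ) States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor, the cost of translating an alternating weak Büchi automaton (AWA) with $n$ states to an unambiguous Büchi automaton (UBA). The translation of Li, Schewe and Vardi stores a total preorder and needs roughly $(0.53n)^n$ states. We replace the preorder by a single edge of the Boolean cube and obtain UBAs with at most $n3^{n-1}+n2^n$ states. We then prove that every translation needs $\Omega(n3^n)$ states, already over a fixed alphabet of seven letters. Translating AWAs to nondeterministic Büchi automata costs $\Theta(3^n)$ states, so unambiguity raises the worst-case cost by a factor of $\Theta(n)$.

## 1 Introduction

Automata-based verification turns a specification into an automaton over infinite words, usually in two steps. The first step produces an alternating automaton. Linear Temporal Logic leads to *very weak* automata, whose strongly connected components (SCCs) are singletons. Linear Dynamic Logic (LDL) [16], which defines all $\omega$-regular languages, leads to general *alternating weak Büchi automata* (AWAs). The second step removes alternation. The breakpoint construction of Miyano and Hayashi [13] does this for an automaton with $n$ states by building a nondeterministic Büchi automaton (NBA) with $O(3^n)$ states.

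Some applications need more than an NBA. Markov chains, for instance, can be checked in polynomial time against *unambiguous* Büchi automata (UBAs), in which no word has two accepting runs [2]. The breakpoint construction is ambiguous in general. Li, Schewe and Vardi [11] obtained UBAs from AWAs by ordering states according to how soon they can leave their SCC. Their UBAs have $O(\mathsf{tpo}(n))$ states, where $\mathsf{tpo}(n)$, the number of total preorders on $n$ elements, is roughly $(0.53n)^n$.

We show that this factorial growth can be avoided, and we find the optimal bound.

**Theorem 1.**

1. Every AWA with $n$ states has an equivalent UBA with at most $n3^{n-1}+n2^n$ states.
2. There is a family of AWAs with $n$ states, over a fixed alphabet of seven letters, for which every equivalent UBA has at least $(\frac1{324}-o(1))\,n3^n$ states.

The construction (Section 3) places every breakpoint as early as possible. This makes the breakpoints unique, but the automaton now has to certify that no earlier choice was possible. One set of states and one further state, that is, one edge of the Boolean cube, suffice for this at each position. Moreover, there is exactly one correct way to choose these edges.

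The lower bound (Section 4) applies to arbitrary UBAs. Correctness forces an automaton to keep track of two nested sets, which accounts for the factor $3^n$. We then consider words that merge two neighbouring sets. A UBA that notices all such merges needs a state for each edge of the cube. If it overlooks some of them, we can build a word that is accepted from $\Omega(n)$ states that keep track of the same sets, and unambiguity keeps these states distinct. Both cases give the additional factor $n$.

**Related work.** The bound of [11] is the best earlier bound known to us. Preugschat and Wilke [15] had translated AWAs to backward deterministic generalised Büchi automata with $(n+1)^n$ states. For very weak automata, $n2^n$ states suffice; see [7, 11]. Like [5, 11, 15], our construction guesses the exact set of states that accept each suffix. Using the earliest time at which an SCC can be left, and visiting the SCCs in turn, are ideas from [11]. The edge certificate is our addition.

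Boker, Kupferman and Rosenberg [4] proved that translating alternating Büchi automata to NBAs needs $\Omega(3^n)$ states. The disambiguation of NBAs is a different problem, for which upper and lower bounds appear in [8, 9, 12]. Our witness automata are in the spirit of Yan's full automata [17]. Their analysis uses two standard tools. One is the structure of idempotents of minimal rank in unambiguous monoids of relations [3, Chapter 9]; related semigroup methods are applied to UBAs in [10]. The other is the rectangle covering bound [6], which we apply to a matrix of the kind studied in [1].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, so that $[0]=\emptyset$. The letters of an infinite word $w$ are $w[0],w[1],\dots$, and $w[i\cdots]$ is its suffix from position $i$. The set $\mathcal B^+(Q)$ consists of the formulas built from elements of $Q$, $\mathsf{tt}$ and $\mathsf{ff}$ with $\wedge$ and $\vee$. We write $Y\models\theta$ if $\theta$ holds when exactly the elements of $Y$ are true.

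An *alternating Büchi automaton* $\mathcal A=(\Sigma,Q,\iota,\delta,F)$ has an initial state $\iota\in Q$, transitions $\delta:Q\times\Sigma\to\mathcal B^+(Q)$, and accepting states $F\subseteq Q$. A *run DAG* over $w$ has vertices in $Q\times\mathbb N$, all reachable from the root $\langle\iota,0\rangle$. The successors of $\langle q,i\rangle$ lie on level $i+1$, and their states satisfy $\delta(q,w[i])$. The DAG is *accepting* if every infinite branch visits $F$ infinitely often. The language $\mathcal L(\mathcal A)$ consists of the words with an accepting run DAG. Changing the initial state to $q$ gives $\mathcal A^q$.

Draw an arrow from $q$ to $q'$ whenever $q'$ occurs in some $\delta(q,\sigma)$. The SCCs of $\mathcal A$ are the classes of mutual reachability in this graph. We include trivial classes, so the SCCs partition $Q$. The automaton is an AWA if every SCC is either *accepting* (contained in $F$) or *rejecting* (disjoint from $F$).

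The *dual* $\widehat{\mathcal A}$ of an AWA has accepting states $Q\setminus F$. Its transition function $\widehat\delta$ swaps $\wedge$ with $\vee$ and $\mathsf{tt}$ with $\mathsf{ff}$. Thus $Q\setminus Y\models\widehat\delta(q,\sigma)$ iff $Y\not\models\delta(q,\sigma)$.

**Lemma 2** ([14]). For every AWA $\mathcal A$ and state $q$, the languages of $\mathcal A^q$ and $\widehat{\mathcal A}^q$ are complementary.

NBAs may have several initial states, and a run is accepting if it visits accepting states infinitely often. A UBA is an NBA with at most one accepting run on each word. As in [11], we call the states and runs of NBAs *macrostates* and *macroruns*.

An *edge* of a finite set $O$ is a pair $(X,q)$ with $X\subseteq O$ and $q\in O\setminus X$. We call $q$ its *direction* and write $X+q$ for $X\cup\{q\}$. An *up-set* is a family $U\subseteq 2^O$ that is closed under supersets. The edge $(X,q)$ is a *pivot* of $U$ if $X\notin U$ and $X+q\in U$.

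## 3 From AWAs to UBAs

Fix an AWA $\mathcal A=(\Sigma,Q,\iota,\delta,F)$ with $n$ states. We associate with each word a unique sequence of sets of states (Section 3.1), unique breakpoints (Section 3.2), and unique pivots between the breakpoints (Section 3.3). For an accepted word, these form the accepting macrorun of our UBA.

### 3.1 Unique sequence of sets of states

The *truth sequence* of $w$ is given by $T_i=\{q\mid w[i\cdots]\in\mathcal L(\mathcal A^q)\}$. It is *locally consistent*, meaning that
$$T_i=\{q\mid T_{i+1}\models\delta(q,w[i])\}\quad\text{for all } i.$$
Other sequences can be locally consistent too, because they can postpone leaving an SCC forever. We first describe how to exclude them.

The *obligations* of an SCC $C$ under $T\subseteq Q$ are
$$O_C(T)=\begin{cases}C\cap T&\text{if $C$ is rejecting,}\\ C\setminus T&\text{if $C$ is accepting.}\end{cases}$$
Let $\sigma\in\Sigma$, $T'\subseteq Q$ and $T=\{q\mid T'\models\delta(q,\sigma)\}$. For $X\subseteq O_C(T')$, define
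$$h_{C,\sigma,T'}(X)=\begin{cases}\{q\in C\mid X\cup(T'\setminus C)\models\delta(q,\sigma)\}&\text{if $C$ is rejecting,}\\ \{q\in C\mid X\cup(Q\setminus(T'\cup C))\models\widehat\delta(q,\sigma)\}&\text{if $C$ is accepting.}\end{cases}$$
These are the obligations that can be met while passing on, within $C$, only obligations in $X$. The map is monotone and sends $O_C(T')$ to $O_C(T)$.

Given a locally consistent sequence for $w$, put $h^C_i=h_{C,w[i],T_{i+1}}$ and $h^C_{i,j}=h^C_i\circ\dots\circ h^C_{j-1}$, where $h^C_{i,i}$ is the identity. For $i<j$, we say that $C$ is *cleared on $[i,j]$* if
$$h^C_{i,j}(\emptyset)=O_C(T_i).$$
By the two properties just noted, $h^C_{i,j}(\emptyset)$ grows with $j$, and an SCC that is cleared on an interval is cleared on every larger interval.

The next lemma is a variant of the distance argument of [11].

**Lemma 3.** A locally consistent sequence is the truth sequence iff, for every SCC $C$ and every $i$, there is a $j>i$ such that $C$ is cleared on $[i,j]$.

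*Proof.* Consider the truth sequence, a rejecting SCC $C$, and $q\in C\cap T_i$. Take an accepting run DAG of $\mathcal A^q$ over $w[i\cdots]$, with levels numbered from $i$. Every vertex $\langle p,l\rangle$ satisfies $p\in T_l$. A path from the root to a vertex with state in $C$ stays in $C$, and no infinite branch does. By König's lemma, only finitely many vertices have their state in $C$. Let $j$ exceed all their levels.

Downward induction on $l$ gives $p\in h^C_{l,j}(\emptyset)$ for each such vertex $\langle p,l\rangle$. In particular, $q\in h^C_{i,j}(\emptyset)$. A sufficiently large $j$ works for all $q\in C\cap T_i$. For an accepting SCC, apply the same argument to $\widehat{\mathcal A}$, using Lemma 2.

Conversely, assume the clearing condition. We build a graph on the vertices $\langle q,i\rangle$ with $q\in T_i$. If $q\in F$, its successor states are all of $T_{i+1}$. If $q$ lies in a rejecting SCC $C$, let $j(q,i)$ be the least $j>i$ with $q\in h^C_{i,j}(\emptyset)$, and take the successor states
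$$h^C_{i+1,j(q,i)}(\emptyset)\cup(T_{i+1}\setminus C).$$
In both cases they satisfy $\delta(q,w[i])$. Along a path inside a rejecting SCC, $j(q,i)$ never increases and always exceeds the level. Such a path is therefore finite, and every state of $T_i$ accepts $w[i\cdots]$.

Dually, every state outside $T_i$ accepts $w[i\cdots]$ in $\widehat{\mathcal A}$. By Lemma 2, the sequence is the truth sequence. ∎

### 3.2 Unique breakpoints

Arrange the SCCs in a cycle with successor function $\mathsf{next}$. Fix an SCC $C_0$ and let $C_{t+1}=\mathsf{next}(C_t)$. The *breakpoints* of a locally consistent sequence are $b_0=0$ and
$$b_{t+1}=\min\{j>b_t\mid C_t\text{ is cleared on }[b_t,j]\},$$
for as long as this minimum exists. If all breakpoints exist, then every SCC is cleared on intervals that start arbitrarily late. Lemma 3 therefore gives the following.

**Corollary 4.** A locally consistent sequence has infinitely many breakpoints iff it is the truth sequence.

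An automaton could check that $j$ is the next breakpoint by guessing, at each intermediate position $l$, the two nested sets $h^C_{l,j-1}(\emptyset)\subseteq h^C_{l,j}(\emptyset)$. Together with $T_l$, this takes about $4^n$ macrostates. We do better by using two sets that differ in just one element.

### 3.3 Unique pivots

Fix a linear order on $Q$. For $Y\subseteq Z\subseteq Q$, let
$$\mathsf{path}(Y,Z)=\{\,(Y\cup\{p\in Z\mid p<q\},\ q)\mid q\in Z\setminus Y\,\}.$$
These are the edges traversed when the elements of $Z\setminus Y$ are added to $Y$ in increasing order. An increasing chain enters an up-set at most once. Hence, for every up-set $U$:

> **(P)** $\mathsf{path}(Y,Z)$ contains exactly one pivot of $U$ if $Y\notin U$ and $Z\in U$. Otherwise it contains none.

The automaton will rely on (P) for up-sets that depend on the input already read. It never has to store them.

**Definition 5.** The NBA $\mathcal B$ has two kinds of macrostates, where $T\subseteq Q$ and $C$ is an SCC:

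- *checkpoints* $(T,C)$, which are the accepting macrostates;
- tuples $(T,C,X,q)$, where $(X,q)$ is an edge of $O_C(T)$.

The initial macrostates are the checkpoints $(T,C_0)$ with $\iota\in T$. For each $\sigma$, $T'$ and $C$, let $T=\{q\mid T'\models\delta(q,\sigma)\}$ and $h=h_{C,\sigma,T'}$. The transitions on $\sigma$ are:

- **R1.** $(T,C)\to(T',\mathsf{next}(C))$, if $h(\emptyset)=O_C(T)$.
- **R2.** $(T,C)\to(T',C,X',q')$, if $h(X')\ne O_C(T)$ and $h(X'+q')=O_C(T)$.
- **R3.** $(T,C,X,q)\to(T',C,X',q')$, if $(X,q)\in\mathsf{path}(h(X'),h(X'+q'))$.
- **R4.** $(T,C,X,q)\to(T',\mathsf{next}(C))$, if $(X,q)\in\mathsf{path}(\emptyset,h(\emptyset))$.

Fix a locally consistent sequence for $w$. A *$C$-segment from $i$ to $j>i$* is a path of $\mathcal B$ over $w[i]\cdots w[j-1]$ with first components $T_i,\dots,T_j$ that starts in $(T_i,C)$, ends in a checkpoint, and has no checkpoint in between.

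**Lemma 6.** If $j$ is the least number greater than $i$ such that $C$ is cleared on $[i,j]$, then there is exactly one $C$-segment from $i$ to $j$. Otherwise there is none.

*Proof.* For $j=i+1$ this is R1, so let $j>i+1$. We drop the superscript $C$ and consider, for $l>i$, the up-sets
$$U_l=\{X\subseteq O_C(T_l)\mid h_{i,l}(X)=O_C(T_i)\}.$$
We have $X\in U_{l+1}$ iff $h_l(X)\in U_l$. Also, $C$ is cleared on $[i,l]$ iff $\emptyset\in U_l$. By R2–R4, a segment is a sequence of edges $e_l=(X_l,q_l)$ of $O_C(T_l)$, for $i<l<j$, such that

- (a) $e_{i+1}$ is a pivot of $U_{i+1}$;
- (b) $e_l\in\mathsf{path}(h_l(X_{l+1}),h_l(X_{l+1}+q_{l+1}))$ for $i<l<j-1$;
- (c) $e_{j-1}\in\mathsf{path}(\emptyset,h_{j-1}(\emptyset))$.

Suppose a segment exists. If $e_l$ is a pivot of $U_l$ and $l<j-1$, then (b) and (P) show that $e_{l+1}$ is a pivot of $U_{l+1}$. By (a), every $e_l$ is thus a pivot of $U_l$. Consequently $\emptyset\notin U_l$ for $i<l<j$. By (c) and (P), $h_{j-1}(\emptyset)\in U_{j-1}$, so $\emptyset\in U_j$. Hence $j$ is the stated least number.

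Conversely, let $j$ be that number. Then $\emptyset\notin U_{j-1}$ and $h_{j-1}(\emptyset)\in U_{j-1}$. By (P), exactly one pivot of $U_{j-1}$ satisfies (c). Given a pivot $e_{l+1}$ of $U_{l+1}$, exactly one pivot of $U_l$ satisfies (b), again by (P). Working backwards, we get exactly one sequence of pivots that satisfies (b) and (c). It also satisfies (a). Since every segment consists of pivots, it is the only segment. ∎

**Theorem 7.** The automaton $\mathcal B$ is unambiguous, and $\mathcal L(\mathcal B)=\mathcal L(\mathcal A)$. Its number of macrostates is
$$\sum_C\left(2^n+|C|\,3^{|C|-1}\,2^{n-|C|}\right)\le n2^n+n3^{n-1}.$$

*Proof.* The first components of an accepting macrorun over $w$ form a locally consistent sequence, and the macrorun splits into infinitely many segments. By Lemma 6, its checkpoints occur exactly at $b_0,b_1,\dots$. By Corollary 4, the sequence is the truth sequence. As $\iota\in T_0$, we get $w\in\mathcal L(\mathcal A)$. The word determines its truth sequence, and thereby the breakpoints and the segments. So the accepting macrorun is unique.

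If $w\in\mathcal L(\mathcal A)$, its truth sequence has $\iota\in T_0$ and infinitely many breakpoints. The segments from Lemma 6 concatenate to an accepting macrorun.

Each SCC $C$ has $2^n$ checkpoints. In a tuple $(T,C,X,q)$, there are $2^{n-|C|}$ choices for $T\setminus C$ and $|C|$ choices for $q$. Each remaining state of $C$ lies in $X$, in $O_C(T)\setminus X$, or outside $O_C(T)$. This gives the stated sum. ∎

## 4 A Matching Lower Bound

We define the witness automata in Section 4.1 and then assume that one of them has a small equivalent UBA. Sections 4.2 and 4.3 single out certain macrostates and show that a small UBA has few of them. Section 4.4 shows that a small UBA overlooks some merges. Section 4.5 uses these merges to produce more such macrostates than Section 4.3 allows.

### 4.1 The witness automata

**Definition 8.** The AWA $\mathcal A_m$ has an accepting initial state $\iota$ and rejecting states $1,\dots,m+2$, called *registers*. Its letters are listed below. For all pairs that are not listed, $\delta(q,\sigma)=q$.

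| Letter $\sigma$ | Transitions |
|---|---|
| $\mathsf{rot}$ | $\delta(p,\sigma)=p+1$ for registers $p<m+2$, and $\delta(m+2,\sigma)=1$ |
| $\mathsf{swap}$ | $\delta(1,\sigma)=2$ and $\delta(2,\sigma)=1$ |
| $\mathsf{and}$ | $\delta(1,\sigma)=1\wedge 2$ |
| $\mathsf{or}$ | $\delta(1,\sigma)=1\vee 2$ |
| $\mathsf{zero}$ | $\delta(1,\sigma)=\mathsf{ff}$ |
| $\mathsf{one}$ | $\delta(1,\sigma)=\mathsf{tt}$ |
| $\mathsf{test}$ | $\delta(\iota,\sigma)=\iota\wedge 1$ |

The automaton has $n=m+3$ states and two SCCs. Write $L_m=\mathcal L(\mathcal A_m)$.

For a set $Y$ of registers, let $f_\sigma(Y)$ be the set of registers $p$ with $Y\models\delta(p,\sigma)$. Extend this to finite words by $f_{xx'}=f_x\circ f_{x'}$. A finite word is thus a monotone program that is executed from right to left.

Let $\mathrm{val}(w)$ be the set of registers that accept $w$. A run DAG from a register is accepting iff it is finite. Hence $\mathrm{val}(w)$ is the increasing union of the sets $f_x(\emptyset)$ over the prefixes $x$ of $w$, and $\mathrm{val}(xw)=f_x(\mathrm{val}(w))$. Moreover,
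$$w\in L_m\iff 1\in\mathrm{val}(w')\text{ for every factorisation }w=x\cdot\mathsf{test}\cdot w'.$$

A *flag of length $k$* is a chain $G$ of sets $\emptyset=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_k\subseteq[m]$. For subsets $X,H$ of a set $T$, we define the up-set
$$U_{X,H}=\{Y\subseteq T\mid Y\cap H\supsetneq X\cap H\}.$$
We need three kinds of programs. They are constructed in Appendix A.

**Lemma 9.** Let $1\le k\le m$. The following words exist and can be chosen without the letter $\mathsf{test}$.

1. For each chain $G$ of sets $G_0\subseteq\dots\subseteq G_k\subseteq[m]$, a word $\mathsf{enc}_G$ that maps $[i]$ to $G_i$ for $0\le i\le k$.
2. For each flag $G$ of length $k$, a word $\mathsf{dec}_G$ that maps every $Y$ to $[\max\{i\mid G_i\subseteq Y\}]$.
3. Let $T\subseteq[m]$, $1\le t_1<\dots<t_k\le|T|$ and $1<j<k$, and let $U=U_{X,H}$ with $X,H\subseteq T$. Let $\mathrm{lev}(Y)$ be the number of indices $i$ with $|Y\cap T|\ge t_i$. There is a word $d$ with
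$$f_d(Y)=\begin{cases}[\mathrm{lev}(Y)]&\text{if }\mathrm{lev}(Y)\notin\{j-1,j\},\\ [j]&\text{if }\mathrm{lev}(Y)\in\{j-1,j\}\text{ and }Y\cap T\in U,\\ [j-1]&\text{otherwise.}\end{cases}$$

Let $k,l\le m$, and let $\varphi:\{0,\dots,l\}\to\{0,\dots,k\}$ be monotone with $\varphi(l)=k$. A word $x$ is a *block for $\varphi$* if

- $f_x([i])=[\varphi(i)]$ for $0\le i\le l$, and
- its tests succeed on $[l]$, that is, $1\in f_{x''}([l])$ whenever $x=x'\cdot\mathsf{test}\cdot x''$.

Every such $\varphi$ has a block by Lemma 9(1). Concatenating blocks for composable maps gives a block for their composition. A block for the identity on $\{0,\dots,k\}$ is called *$k$-neutral*. A block for $i\mapsto\min(i+1,k)$ on this set is a *$k$-shift*. If $x$ is a $k$-shift, then $\mathrm{val}(x^\omega)=[k]$, and so $x^\omega\in L_m$.

Put $\nu_k(Y)=[\max\{i\le k\mid[i]\subseteq Y\}]$. We can test any register without changing the registers, by placing $\mathsf{test}$ between a permutation and its inverse. Let $c_k$ be $\mathsf{dec}_{([0],\dots,[k])}$ followed by such tests of $1,\dots,k$. Then $c_k$ is $k$-neutral, $f_{c_k}=\nu_k$, and
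$$x\,c_k\,w\in L_m\implies[k]\subseteq\mathrm{val}(w).\tag{1}$$

Finally, fix an integer $K$ with $3\le K\le m/2$. A pair $(B,T)$ with $B\subseteq T\subseteq[m]$ is *good* if $|B|\ge K$ and $|T\setminus B|\ge K$. Let $\Gamma$ be the number of good pairs.

**Theorem 10.** Every UBA for $L_m$ has at least $K\Gamma/4$ macrostates.

This implies Theorem 1(2). For a pair $B\subseteq T$ chosen uniformly among all $3^m$ pairs, both $|B|$ and $|T\setminus B|$ are binomial with parameters $m$ and $1/3$. With $K=\lfloor m/3-m^{2/3}\rfloor$, Chebyshev's inequality gives $\Gamma=(1-o(1))3^m$. Hence
$$K\Gamma/4=\left(\tfrac1{12}-o(1)\right)m3^m=\left(\tfrac1{324}-o(1)\right)n3^n.$$

**For the rest of Section 4, we assume for a contradiction that $L_m$ has a UBA with $N<K\Gamma/4$ macrostates.**

### 4.2 Anchors

We may assume that every macrostate is reachable and accepts some word. Write $s\xrightarrow{x}t$ if there is a path from $s$ to $t$ over $x$. Unambiguity has two consequences.

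> **(U1)** There is at most one path from $s$ to $t$ over $x$.
>
> **(U2)** If $s\xrightarrow{x}t$ and $s\xrightarrow{x}t'$, and $t,t'$ accept a common word, then $t=t'$.

The UBA may treat two neutral words differently. The next lemma provides a set of macrostates on which every neutral word, suitably padded, acts as a permutation. It is the standard minimal-rank argument [3], and Appendix B contains a proof.

**Lemma 11.** For $1\le k\le K$, there is a $k$-neutral word $y_k$ ending in $c_k$ such that the set $V_k=\{u\mid u\xrightarrow{y_k}u\}$ has the following properties.

1. $s\xrightarrow{y_k}t$ iff $s\xrightarrow{y_ky_k}t$. The middle macrostate of every path over $y_ky_k$ lies in $V_k$.
2. For every $k$-neutral word $x$, the relation $\xrightarrow{y_kxy_k}$, restricted to $V_k\times V_k$, is a permutation of $V_k$.

We call the elements of $V_k$ *anchors*. Note that $f_{y_k}=\nu_k$.

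Let $x$ be a block for a map $\{0,\dots,l\}\to\{0,\dots,k\}$. For $u\in V_k$ and $v\in V_l$, we write $u\Rightarrow_xv$ if $u\xrightarrow{y_kxy_l}v$. If $x'$ is a block for a map into $\{0,\dots,l\}$, then Lemma 11(1) gives
$$u\Rightarrow_{xy_lx'}v\iff u\Rightarrow_xu'\Rightarrow_{x'}v\ \text{ for some }u'\in V_l.\tag{2}$$

If $x$ is $k$-neutral and $u\Rightarrow_xv$, then by Lemma 11(2) some positive power of $y_kxy_k$ leads from $v$ back to $u$. We call it a *return word*. Both $y_kxy_k$ and the return word compute $\nu_k$.

### 4.3 Guarded sets

The macrostates of an arbitrary UBA have no given meaning. We recover one from their loops.

**Definition 12.** A macrostate $s$ *guards* a set $Y$ of registers if $Y\subseteq f_z(Y)$ whenever $s\xrightarrow{z}s$. For $1\le j<k\le K$, let $V_k(j)$ be the set of anchors in $V_k$ that guard $[j]$, and let $r_k(j)=|V_k(j)|$.

Guarded sets can be transferred along cycles.

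**Lemma 13.** Let $u\xrightarrow{x}s\xrightarrow{x'}u$, let $u$ guard $Y$, and put $Z=f_{x'}(Y)$. Suppose that, for all $Z'$, the inclusion $Y\subseteq f_x(Z')$ implies $Z\subseteq Z'$. Then $s$ guards $Z$.

*Proof.* If $z$ is a loop at $s$, then $xzx'$ is a loop at $u$. So $Y\subseteq f_x(f_z(Z))$, which implies $Z\subseteq f_z(Z)$. ∎

Correctness of the UBA forces guards to exist.

**Lemma 14.** Let $2\le k\le K$.

1. Every anchor in $V_k$ guards $[k]$.
2. There is a word $w$ such that each of $V_k(1),\dots,V_k(k-1)$ contains an anchor that accepts $w$.

*Proof.* Write $y=y_k$.

(1) Let $z$ be a loop at $u\in V_k$. Choose a word $x$ that leads from an initial macrostate to $u$, and a word $w$ accepted from $u$. Then $xyzyw\in L_m$. By (1),
$$[k]\subseteq\mathrm{val}(zyw)=f_z(\nu_k(\mathrm{val}(w)))\subseteq f_z([k]).$$

(2) Let $x$ be a $k$-shift and $w=(yxy)^\omega$. Then $w\in L_m$. For $p\ge1$, let $u_p$ be the macrostate of the accepting macrorun after $(yxy)^p$. It accepts $w$, and it lies in $V_k$ by Lemma 11(1).

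Suppose that, for some $1\le j<k$, no $u_p$ guards $[j]$. Choose a loop $z_p$ at each $u_p$ with $[j]\not\subseteq f_{z_p}([j])$. Inserting these loops gives an accepting macrorun over $yxw'$, where
$$w'=(yz_1yx)(yz_2yx)\cdots.$$
Each bracketed factor maps $[j-1]$ to $\nu_k(f_{z_p}([j]))\subseteq[j-1]$. So $\mathrm{val}(w')\subseteq[j-1]$ and $\mathrm{val}(xw')\subseteq[j]$. As $j<k$ and $y$ ends in $c_k$, this contradicts (1). ∎

On the other hand, each of these anchors accounts for many macrostates, because the standard chain can be encoded as any flag.

**Lemma 15.** For $2\le k\le K$, the sets $V_k(1),\dots,V_k(k-1)$ are pairwise disjoint, and each has fewer than $K/4$ elements.

*Proof.* Let $u\in V_k$, and let $G$ be a flag of length $k$. The word $\mathsf{dec}_G\,\mathsf{enc}_G$ is $k$-neutral. Let $\pi_G$ be its permutation of $V_k$, and define $s(u,G)$ by the path
$$u\xrightarrow{y_k\,\mathsf{dec}_G}s(u,G)\xrightarrow{\mathsf{enc}_G\,y_k}\pi_G(u).$$
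For fixed $G$, the map $u\mapsto s(u,G)$ is injective, since $s(u,G)=s(u',G)$ implies $\pi_G(u)=\pi_G(u')$.

Let $J(u)$ be the set of $i\in\{0,\dots,k\}$ such that $u$ guards $[i]$. We claim that
$$s(u,G)\text{ guards exactly the sets }G_i\text{ with }i\in J(u).\tag{3}$$
Append a return word to close the path to a cycle. The part from $u$ to $s(u,G)$ computes $f=f_{\mathsf{dec}_G}$, and the part back to $u$ computes $g=f_{\mathsf{enc}_G}\circ\nu_k$. We have $f(G_i)=[i]$ and $g([i])=G_i$. For all $Z$, we also have
$$[i]\subseteq f(Z)\iff G_i\subseteq Z,\qquad G_i\subseteq g(Z)\iff[i]\subseteq Z.$$
Lemma 13, applied in both directions, shows that $s(u,G)$ guards $G_i$ iff $u$ guards $[i]$. Read from $s(u,G)$, the cycle computes $g\circ f$, which maps $Z$ to the largest $G_i$ contained in $Z$. So no set outside the flag is guarded. This proves (3).

Suppose that $j,j'\in J(u)$ with $1\le j<j'<k$. For every good pair $(B,T)$ and every $j$-element set $A\subseteq B$, there is a flag with $G_j=A$, $G_{j'}=B$ and $G_k=T$. By (3), different triples $(A,B,T)$ give different macrostates $s(u,G)$. Since $\binom{|B|}{j}\ge|B|\ge K$, we get $N\ge K\Gamma$, a contradiction. This proves disjointness.

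With Lemma 14(1), it follows that $J(u)=\{0,j,k\}$ for $u\in V_k(j)$. For each good pair $(B,T)$, choose one flag with $G_j=B$ and $G_k=T$. By (3) and injectivity, the resulting $r_k(j)\Gamma$ macrostates $s(u,G)$ are distinct. Hence $r_k(j)\le N/\Gamma<K/4$. ∎

### 4.4 Overlooked merges

For $2\le j<k$, the *merge* $\mu_j$ is the map on $\{0,\dots,k\}$ that sends $j-1$ to $j$ and fixes everything else. We show that a small UBA cannot always tell a merge from the identity. The reason is that pivots have no cheaper certificates than the edges themselves.

**Lemma 16.** Let $\mathcal E$ be a set of edges of a nonempty finite set $T$, and let $W_1,\dots,W_p\subseteq\mathcal E$. Suppose that, for every $(X,q)\in\mathcal E$ and every $H\subseteq T$ with $q\in H$, some $W_i$ contains $(X,q)$ and consists of pivots of $U_{X,H}$. Then $p\ge|\mathcal E|$.

*Proof.* Say that such a $W_i$ *serves* the triple $(X,q,H)$. There are $|\mathcal E|\,2^{|T|-1}$ triples, so it suffices to show that one set $W$ serves at most $2^{|T|-1}$ of them.

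Let $D$ be the set of directions in $W$. For $q\in D$, let $Z_q$ be the set of elements that lie in some, but not all, of the sets $X$ with $(X,q)\in W$. There are at most $2^{|Z_q|}$ such sets $X$.

Suppose that $W$ serves $(X,q,H)$. Membership in $U_{X,H}$ depends only on the intersection with $H$, so $D\subseteq H$. Now let $(X',q)\in W$. From $X'+q\in U_{X,H}$ and $q\notin X$, we get $X'\cap H\supseteq X\cap H$. As $X'\notin U_{X,H}$, equality holds. Thus $H\cap Z_q=\emptyset$.

At most $2^{|T|-|D|-|Z_q|}$ sets $H$ contain $D$ and avoid $Z_q$; there are none if $D$ meets $Z_q$. The number of triples served by $W$ is therefore at most
$$\sum_{q\in D}2^{|Z_q|}\,2^{|T|-|D|-|Z_q|}=|D|\,2^{|T|-|D|}\le2^{|T|-1}.\qquad∎$$

**Lemma 17.** Let $2\le j<k\le K$ and $v\in V_k(j)$. There are a block $z$ for $\mu_j$ and an anchor $u\in V_k(j)$ with $u\Rightarrow_zv$.

*Proof.* Suppose not. Let $\Omega$ be the set of $u\in V_k$ with $u\Rightarrow_xv$ for some $k$-neutral $x$. Each $u\in\Omega$ is joined to $v$ in both directions by words that compute $\nu_k$. Lemma 13 gives $\Omega\subseteq V_k(j)$.

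A *type* is a pair $\tau=(T,\ell)$ with $T\subseteq[m]$ and $K\le\ell\le|T|-K$. For a given type, put $t_i=\ell+i-j$ for $1\le i<k$, and $t_k=|T|$. Then $1\le t_1<\dots<t_k$. Let $\mathcal E_\tau$ be the set of edges $(X,q)$ of $T$ with $|X+q|=\ell$. We have
$$\sum_\tau|\mathcal E_\tau|=\sum_{(T,\ell)}\ell\binom{|T|}{\ell}\ge K\Gamma.\tag{4}$$

For $e=(X,q)\in\mathcal E_\tau$, choose a flag $G$ with $|G_i|=t_i$ for $1\le i\le k$ and with
$$G_{j-1}=X,\qquad G_j=X+q,\qquad G_k=T.$$
Put $g_{\tau,e}=\mathsf{enc}_G$. For each up-set $U$ of the form $U_{X',H}$ with $X',H\subseteq T$, let $d_{\tau,U}$ be the word from Lemma 9(3). Since $\mathrm{lev}(G_i)=i$, the word $d_{\tau,U}\,g_{\tau,e}$

- is $k$-neutral if $e$ is a pivot of $U$;
- is a block for $\mu_j$ if $X\in U$;
- maps $[j]$ to $[j-1]$ if $X+q\notin U$.

Call a macrostate $s$ a *connector of type $\tau$ for $(U,e)$* if
$$u\xrightarrow{y_k\,d_{\tau,U}}s\xrightarrow{g_{\tau,e}\,y_k}v\quad\text{for some }u\in\Omega.$$
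In the first of the three cases, a connector exists by Lemma 11(2). In the second case, none exists by our supposition. In the third case none exists either: with a return word from $v$ to $u$, we would obtain a loop at $v$ that maps $[j]$ to $[j-1]$. So $(U,e)$ has a connector exactly when $e$ is a pivot of $U$.

*Each type needs many connectors.* For a connector $s$ of type $\tau$, let
$$W_s=\{e\in\mathcal E_\tau\mid s\xrightarrow{g_{\tau,e}\,y_k}v\}.$$
Let $e=(X,q)\in\mathcal E_\tau$ and $q\in H\subseteq T$. Then $e$ is a pivot of $U=U_{X,H}$, so $(U,e)$ has a connector $s$, and $e\in W_s$. This $s$ is also a connector for $(U,e')$ for every $e'\in W_s$. Hence $W_s$ consists of pivots of $U$. By Lemma 16, there are at least $|\mathcal E_\tau|$ connectors of type $\tau$.

*A connector has at most two types.* Let $s$ be a connector of type $\tau=(T,\ell)$ for $(U,e)$ and of type $\tau'=(T',\ell')$ for $(U',e')$. Joining the two paths at $s$ gives a loop at $v$ that consists of a return word followed by $y_k\,d_{\tau,U}\,g_{\tau',e'}\,y_k$. Let $G'$ be the flag chosen for $e'$, and let $\mathrm{lev}$ refer to $\tau$.

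Since $v$ guards $[k]$, we have $\mathrm{lev}(T')=k$, which means $T\subseteq T'$. Since $v$ guards $[j]$, we have $\mathrm{lev}(G'_j)\ge j-1$, so $\ell'\ge\ell-1$. By symmetry, $T=T'$ and $|\ell-\ell'|\le1$. Thus $s$ has at most two types.

With (4), we obtain $N\ge K\Gamma/2$, a contradiction. ∎

### 4.5 Counting anchors

Lemma 17 provides a predecessor for one anchor under one particular merge block. We also need to know how many other anchors have a predecessor under that block. For this we compare with a chain that is shorter by one.

**Lemma 18.** Let $2\le j<k\le K$, and let $z$ be any block for $\mu_j$. Define $\alpha,\beta:\{0,\dots,k-1\}\to\{0,\dots,k\}$ by
$$\alpha(i)=\begin{cases}i&i<j-1,\\ i+1&i\ge j-1,\end{cases}\qquad\beta(i)=\begin{cases}i&i<j,\\ i+1&i\ge j.\end{cases}$$
For $1\le i\le k-2$, there are $r_{k-1}(i)$ pairs $(u,u')\in V_k(\alpha(i))\times V_k(\beta(i))$ with $u\Rightarrow_zu'$, no two of which share their first or their second component.

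*Proof.* Put $\gamma(p)=\max\{i\mid\alpha(i)\le p\}$ for $0\le p\le k$. Then $\alpha=\mu_j\circ\beta$, the map $\gamma\circ\alpha$ is the identity, and
$$i\le\gamma(p)\iff\alpha(i)\le p,\qquad i\le\gamma(\mu_j(p))\iff\beta(i)\le p.\tag{5}$$
Choose blocks $x_\gamma$ and $x_\beta$ for $\gamma$ and $\beta$. The word $x_\gamma y_kzy_kx_\beta$ is $(k-1)$-neutral. Let $\pi$ be its permutation of $V_{k-1}$. By (2), each $v\in V_{k-1}(i)$ has anchors $u,u'\in V_k$ with
$$v\Rightarrow_{x_\gamma}u\Rightarrow_zu'\Rightarrow_{x_\beta}\pi(v).$$
If two anchors $v,\tilde v$ shared $u$ or shared $u'$, then joining their paths would give $\pi(v)=\pi(\tilde v)$. So different anchors $v$ give different $u$ and different $u'$.

Close the path with a return word from $\pi(v)$ to $v$. The words from $u$ and from $u'$ back to $v$ map $[i]$ to $[\alpha(i)]$ and $[\beta(i)]$, respectively. If $\nu_k(Z')=[p]$, then the words from $v$ to $u$ and to $u'$ map $Z'$ to $[\gamma(p)]$ and $[\gamma(\mu_j(p))]$, respectively. By (5) and Lemma 13, $u$ guards $[\alpha(i)]$ and $u'$ guards $[\beta(i)]$. ∎

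We now start from the anchors of Lemma 14(2), which accept a common word, and prepend merges that collect their predecessors at the top of the chain. Let $\rho_k=\sum_{j=1}^{k-1}r_k(j)$, so that $\rho_1=0$.

**Lemma 19.** For $2\le k\le K$, we have $\rho_k-\rho_{k-1}\ge k/2$.

*Proof.* Put $\Delta=\rho_k-\rho_{k-1}$. For $2\le j<k$, let
$$a_j=r_k(j-1)-r_{k-1}(j-1),\qquad a'_j=r_k(j)-r_{k-1}(j-1).$$
Both are nonnegative, by Lemma 18 with $i=j-1$. As $r_k(1)\ge1$ by Lemma 14(2),
$$\sum_ja_j=\Delta-r_k(k-1),\qquad\sum_ja'_j=\Delta-r_k(1)\le\Delta-1.\tag{6}$$
Call $j$ *stable* if $a'_j=0$.

We construct infinite words $w_1,\dots,w_{k-1}$. Let $P_j$ be the set of anchors in $V_k(j)$ that accept $w_j$. We ensure that

- (a) for every stable $j'>j$, some anchor in $V_k(j')$ accepts $w_j$;
- (b) $|P_1|\ge1$, and $|P_j|\ge|P_{j-1}|-a_j+1-a'_j$ for $j\ge2$.

For $w_1$, take the word from Lemma 14(2). Now suppose that $w_{j-1}$ has been constructed. If $j$ is stable, use (a) to choose $v\in V_k(j)$ that accepts $w_{j-1}$, and let $z$ be the block for $\mu_j$ that Lemma 17 provides for $v$. Otherwise let $z$ be any block for $\mu_j$. Set
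$$w_j=y_k\,z\,y_k\,w_{j-1}.$$
Every $\Rightarrow_z$-predecessor of an anchor that accepts $w_{j-1}$ accepts $w_j$.

Let $j'>j$ be stable. Lemma 18 with $i=j'-1$ gives $r_{k-1}(j'-1)=r_k(j')$ pairs in $V_k(j')\times V_k(j')$. So every anchor in $V_k(j')$ has a predecessor in $V_k(j')$, and (a) is preserved.

By Lemma 18 with $i=j-1$, all but at most $a_j$ anchors in $V_k(j-1)$ have a predecessor in $V_k(j)$. At least $|P_{j-1}|-a_j$ anchors of $P_{j-1}$ therefore have one. If $j$ is stable, then $v$ has one too, and $v\notin P_{j-1}$ by Lemma 15. All these anchors accept $w_{j-1}$, so their predecessors are distinct by (U2). This proves (b) for stable $j$. It also proves (b) for unstable $j$, where $1-a'_j\le0$.

Summing (b) and using (6), we get
$$r_k(k-1)\ge|P_{k-1}|\ge1+(k-2)-\big(\Delta-r_k(k-1)\big)-(\Delta-1).$$
This simplifies to $2\Delta\ge k$. ∎

*Proof of Theorem 10.* By Lemma 19,
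$$\rho_K\ge\sum_{k=2}^K\frac k2=\frac{(K-1)(K+2)}4.$$
By Lemma 15, $\rho_K<(K-1)K/4$. This contradiction refutes the assumption $N<K\Gamma/4$. ∎

## 5 Discussion

**The cost of unambiguity.** Our witnesses also show that the breakpoint construction is optimal for weak automata, up to a constant factor. The proof, in Appendix C, is a cut-and-paste argument; compare the bound for alternating Büchi automata in [4].

**Proposition 20.** Every NBA for $L_m$ has at least $\Gamma$ macrostates.

With $K$ chosen as after Theorem 10, this is $(1-o(1))3^m$. The worst-case cost of translating AWAs is thus $\Theta(3^n)$ for NBAs and $\Theta(n3^n)$ for UBAs, and the same family attains both bounds.

**Small components and logics.** If all SCCs have at most $c$ states, the sum in Theorem 7 is at most $n2^n(3/2)^c$. The order $n2^n$ known for very weak automata therefore extends to SCCs of bounded size. For a logic with AWAs of linear size, such as LDL, Theorem 7 gives UBAs with $2^{O(|\varphi|)}$ states for a formula $\varphi$, in place of $2^{O(|\varphi|\log|\varphi|)}$.

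**Constants.** Our two bounds differ by a factor of $108+o(1)$, and we do not determine the leading constant. If $\mathsf{tt}$ and $\mathsf{ff}$ are not allowed in transitions, the witnesses need two sink states, which affects only this constant.

## A Proof of Lemma 9

We view a set of registers as a Boolean assignment and describe programs in the order of their execution. The corresponding word lists the instructions from right to left.

The letters $\mathsf{rot}$ and $\mathsf{swap}$ generate all permutations of the registers. By conjugation we obtain, for all registers $p\ne p'$, the instructions
$$p:=p\wedge p',\qquad p:=p\vee p',\qquad p:=\mathsf{ff},\qquad p:=\mathsf{tt}.$$
The copy $p:=p'$ is $p:=\mathsf{ff}$ followed by $p:=p\vee p'$. The self-maps of a finite set are generated by its permutations and the maps that redirect a single element. So we can perform every *rewiring*, in which each register simultaneously receives a constant or the old value of some register.

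(1) This is a rewiring. Registers in $G_0$ receive $\mathsf{tt}$. For $1\le i\le k$, those in $G_i\setminus G_{i-1}$ receive the old value of register $i$. All others receive $\mathsf{ff}$.

(2) List the registers of $G_k$ so that each $G_i$ is an initial segment. Going through the list, conjoin each register after the first with its predecessor. The last register of $G_i$ now records whether $G_i\subseteq Y$. Rewire these $k$ values to registers $1,\dots,k$, and set all other registers to $\mathsf{ff}$.

(3) Set register $m+1$ to $\mathsf{ff}$, disjoin it with all registers in $H\setminus X$, and then conjoin it with all registers in $H\cap X$. Its value $\chi$ now records whether $Y\cap T\in U_{X,H}$.

With register $m+2$ as temporary storage, we can execute the comparator $(p,p'):=(p\vee p',\,p\wedge p')$ on any two registers of $T$. Use comparators to sort the registers of $T$, with true values first. The $t_i$-th of them then holds the truth value $\theta_i$ of $|Y\cap T|\ge t_i$.

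Next, compute $\theta_{j+1}\vee(\theta_{j-1}\wedge\chi)$ in register $m+1$. Rewire this value to register $j$, and $\theta_i$ to register $i$ for $i\in[k]\setminus\{j\}$. Set all other registers to $\mathsf{ff}$. The result is the required set. ∎

## B Proof of Lemma 11

Let $M_x$ be the real $N\times N$ matrix that counts the paths over $x$. Then $M_{xx'}=M_xM_{x'}$. By (U1), all entries are $0$ or $1$, so these matrices form a finite monoid.

Choose a $k$-neutral word $x_0$ whose matrix has minimal rank among all $k$-neutral words. Let $y=y_k$ be a positive power of $x_0c_k$ such that $E=M_y$ is idempotent. Then $y$ is $k$-neutral and ends in $c_k$. The matrix $E$ also has the minimal rank, and
$$\operatorname{rank}E=\operatorname{trace}E=|V_k|.$$

(1) The first assertion is $E^2=E$. Suppose that $s\xrightarrow{y}t$. Then there is a path from $s$ to $t$ over $y^{N+2}$. Among the $N+1$ macrostates between consecutive copies of $y$, some $u$ occurs twice. Idempotence gives
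$$s\xrightarrow{y}u\xrightarrow{y}u\xrightarrow{y}t.$$
So $u\in V_k$, and $u$ is the middle macrostate of a path from $s$ to $t$ over $yy$. By (U1), there is no other such path.

(2) Let $E'$ consist of the columns of $E$ indexed by $V_k$, and let $E''$ consist of the rows of $E$ indexed by $V_k$. By part (1), $E=E'E''$. For a $k$-neutral word $x$, the restriction of $M_{yxy}$ to $V_k\times V_k$ is $P=E''M_xE'$, and
$$M_{yxy}=E'PE''.$$
As $yxy$ is $k$-neutral, this matrix has rank at least $|V_k|$. Hence $P$ is invertible.

For $p\ge1$, the matrix $P^p$ is the restriction of $M_{(yx)^py}$ to $V_k\times V_k$, so its entries are $0$ or $1$. Thus $P$ has finite order, and its inverse is a power of $P$ and hence nonnegative. A $0/1$ matrix with a nonnegative inverse is a permutation matrix. ∎

## C Proof of Proposition 20

Regard each good pair $(B,T)$ as a flag $(\emptyset,B,T)$. List these flags as $G^1,\dots,G^\Gamma$ in order of nonincreasing $|B|+|T|$. Let $x_0$ be a $2$-shift, and put
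$$x=(c_2\,\mathsf{dec}_{G^1}\mathsf{enc}_{G^1})\cdots(c_2\,\mathsf{dec}_{G^\Gamma}\mathsf{enc}_{G^\Gamma})\,x_0.$$
This is a $2$-shift, so $x^\omega\in L_m$.

Suppose that an NBA for $L_m$ has fewer than $\Gamma$ macrostates, and take an accepting macrorun over $x^\omega$. In each copy of $x$, consider the $\Gamma$ macrostates reached right after the words $\mathsf{dec}_{G^i}$. Two of them coincide, say for $i<i'$. Traverse the loop between them twice instead of once. Doing so in every copy gives an accepting macrorun over a new word. We could also delete the loop. Deletion creates the factor $c_2\,\mathsf{dec}_{G^i}\mathsf{enc}_{G^{i'}}$, while repetition creates the factor $c_2\,\mathsf{dec}_{G^{i'}}\mathsf{enc}_{G^i}$. Only repetition is sure to keep all visits to accepting macrostates, so we use repetition, and we apply it to the word $\bar x$ that is defined like $x$ but with the $\Gamma$ bracketed factors in reverse order. The word $\bar x$ is again a $2$-shift.

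We obtain a word $w'\in L_m$ in which every copy of $\bar x$ has gained some $2$-neutral factors and one factor
$$c_2\,\mathsf{dec}_{(\emptyset,B,T)}\,\mathsf{enc}_{(\emptyset,B',T')},$$
where $(B,T)\ne(B',T')$ and $|B|+|T|\ge|B'|+|T'|$. Hence $T\not\subseteq T'$ or $B\not\subseteq B'$. All bracketed factors, the new factors and $x_0$ map $[2]$ to a subset of $[2]$. So every suffix of $w'$ that starts with one of them has its value inside $[2]$.

If $T\not\subseteq T'$ in some copy, then the suffix after the displayed $c_2$ has its value inside $[1]$. This contradicts (1). Otherwise $B\not\subseteq B'$ in every copy. In each modified copy, $x_0$ then maps $\emptyset$ to $[1]$, and the displayed factor maps $[1]$ back to $\emptyset$. So $\mathrm{val}(w')=\emptyset$. But $w'\in L_m$ begins with $c_2$, so (1) forces $\mathrm{val}(w')=[2]$, a contradiction. ∎
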